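\documentclass[a4paper,11pt,reqno,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[height=22.5cm,width=15.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

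\title[Jets and globalizations of infinitesimal actions]
{Jets of optimal order and globalizations of infinitesimal actions on supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\lambda$ be an infinitesimal action of a real or complex Lie supergroup on a supermanifold, and let $c$ be the generic codimension of the span of its odd vector fields in the odd tangent space. We prove that $\lambda$ has a globalization in the sense of Palais if and only if the induced action on the ordinary vector bundle of $c$-jets has one. More precisely, Bergner's holonomy condition has to be tested only on a dense set of leaves and only to order $0$, $1$ or $c$, depending on the fundamental group of the leaf. This order is optimal in every case. We also classify all globalizations by jets of optimal order and, in the complex case, give a sharp criterion for the existence of a Hausdorff globalization.
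\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cG$ be a Lie supergroup over $\K=\R$ or $\C$, with connected underlying Lie group $G$ and Lie superalgebra $\g=\g_0\oplus\g_1$. Let $\lambda:\g\to\mathrm{Vec}(\cM)$ be an infinitesimal action on a supermanifold $\cM$ of dimension $(m|n)$. It is called globalizable if it integrates to an action of $\cG$ on some possibly non-Hausdorff enlargement of $\cM$, and global if no enlargement is needed. It induces an infinitesimal action $\tilde\lambda$ of $G$ on the underlying manifold $M$. How much more than $\tilde\lambda$ must one know in order to decide whether $\lambda$ is globalizable, and to list its globalizations?

The classical theory is due to Palais \cite{Palais}; see also \cite{KM}. The vector fields $X+\tilde\lambda(X)$, $X\in\g_0$, define a foliation of $G\times M$, and $\tilde\lambda$ is globalizable exactly when every leaf projects injectively to $G$. Bergner \cite[Theorem 2]{Bergner} proved that $\lambda$ is globalizable if and only if $\tilde\lambda$ is globalizable and every leaf has trivial holonomy. This holonomy consists of germs of automorphisms of $\cM$, so that the condition involves all orders up to $n$ in the odd variables. Tuynman \cite{Tuynman} constructed maximal local actions under a univalence hypothesis, and global actions of simply-connected Lie supergroups under a completeness hypothesis; see also \cite{Knevel}. We know of no sharper criterion than Bergner's.

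The holonomy is constructed from $\lambda|_{\g_0}$ alone. In this paper we show that the odd vector fields nevertheless bound the order at which it can first appear, and we determine the optimal order. For $p\in M$ define the \emph{odd corank}
$$c(p)=n-\dim\{\lambda(Q)(p)\mid Q\in\g_1\}.$$
The \emph{generic odd corank} is the least integer $c$ such that $\{p\mid c(p)\le c\}$ is dense in $M$. Let $P^k\to M$ be the ordinary vector bundle with fibres $\cO_{\cM,p}/\m_p^{k+1}$, where $\m_p$ is the maximal ideal. Its total space carries an ordinary infinitesimal action $\lambda^k$ of $G$, which is linear on the fibres. If $\Sigma_p$ is the leaf through $(e,p)$ and $\Gamma_p=\pi_1(\Sigma_p)$, then $\lambda^k$ has a monodromy representation $\mu_p^k:\Gamma_p\to\mathrm{GL}(P^k_p)$, the $k$-jet of the holonomy. Finally, for a group $\Gamma$ and an integer $c\ge0$ put
$$\kappa(\Gamma,c)=\begin{cases}
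0&\text{if every homomorphism $\Gamma\to\mathrm{GL}_c(\K)$ is trivial,}\\
1&\text{if there is a non-trivial one and $\Hom(\Gamma,\R)=0$,}\\
c&\text{otherwise.}
\end{cases}$$
Note that $\kappa(\Gamma,c)\le c$.

The paper is organized as follows. Notation is fixed in \S2. Local symmetries of $\lambda$ are studied in \S3, and in \S4 globalizations are glued from them. The main result is proved in \S5.

\begin{thm1}\label{T1}
Let $c$ be the generic odd corank of $\lambda$. The following are equivalent:
\begin{enumerate}[(i)]
\item The infinitesimal action $\lambda$ is globalizable.
\item The ordinary infinitesimal action $\lambda^c$ on $P^c$ is globalizable.
\item The underlying infinitesimal action $\tilde\lambda$ is globalizable, and for a dense set of points $p\in M$ the representation $\mu_p^k$ of order $k=\kappa(\Gamma_p,c(p))$ is trivial.
\end{enumerate}
\end{thm1}

The order $\kappa$ cannot be lowered, whatever the supergroup, the leaf and the corank.

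\begin{thm1}\label{T2}
Let $\cG$ be any Lie supergroup, let $U\subseteq G$ be open and connected, and let $c$ be such that $\kappa=\kappa(\pi_1(U),c)\ge1$. There is an infinitesimal action $\lambda$ of $\cG$ on a supermanifold with underlying manifold $U$, with $c(p)=c$ and $\Sigma_p\cong U$ for all $p$, such that $\lambda^{\kappa-1}$ has a Hausdorff globalization but $\lambda$ is not globalizable.
\end{thm1}

In \S6 we go beyond existence. Let $\cJ\subset\cO_\cM$ be the ideal generated by the odd functions. A \emph{globalization of order $k$} is a globalization in which the structure sheaf is given only modulo $\cJ^{k+1}$ (Definition~\ref{def:orderk}).

\begin{thm1}\label{T3}
Suppose that $c(p)\le d$ for all $p\in M$. Then every globalization of order $d+1$ is the truncation of a globalization of $\lambda$, which is unique up to isomorphism.
\end{thm1}

\begin{thm1}\label{T4}
Let $\K=\C$ and suppose that $c(p)\le d$ for all $p\in M$. Then $\lambda$ has a Hausdorff globalization if and only if $\lambda^d$ has one.
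\end{thm1}

In these two theorems the order cannot be lowered, and $d$ cannot be replaced by the generic odd corank. Theorem~\ref{T4} is false for $\K=\R$. The following consequences are derived in \S7. In contrast to the results on global actions in \cite{Bergner,Tuynman}, they do not require $G$ to be simply-connected.

\begin{cor1}\label{C1}
If $c(p)=0$ on a dense set, then $\lambda$ is globalizable (resp.\ global) if and only if $\tilde\lambda$ is.

Suppose that $c(p)=0$ everywhere, and let $\mathfrak k_p=\{Q\in\g_1\mid\lambda(Q)(p)=0\}$. Then the globalizations of $\lambda$ correspond, up to isomorphism, bijectively to those globalizations of $\tilde\lambda$ in which $\Ad(g)\mathfrak k_p=\mathfrak k_{g\cdot p}$ whenever $p$ and $g\cdot p$ lie in $M$. If moreover $\K=\C$, then $\lambda$ has a Hausdorff globalization if and only if $\tilde\lambda$ has one.
\end{cor1}

\begin{cor1}\label{C2}
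If $H^1(\Sigma_p,\R)=0$ for a dense set of points $p$, then $\lambda$ is globalizable if and only if the induced infinitesimal action on the vector bundle $E=\cJ/\cJ^2$ is. If $\pi_1(G)$ is finite, then $\lambda$ is global if and only if the infinitesimal action on $E$ is.
\end{cor1}

Several of the methods have earlier sources. The gluing in \S4 is the construction of Palais in the language of partial actions \cite{Abadie}, combined with the description of actions by Harish-Chandra pairs \cite{BCC}. Its consequence, Corollary~\ref{cor:words}, is a form of Bergner's criterion and is not new. Filtering automorphisms by powers of $\cJ$ goes back to Green \cite{Green}. The arguments of \S3 are modelled on those for transitive Lie algebras \cite{GS}, and a related local triviality theorem for free actions of purely odd groups is in \cite{MO}. The role of $H^1(\Sigma_p,\R)$ is the same as in Thurston's stability theorem \cite{Thurston}.

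\section{Notation}

Supermanifolds are ringed spaces, smooth for $\K=\R$ and holomorphic for $\K=\C$. They are denoted by calligraphic letters, and their underlying manifolds by the corresponding roman letters. A morphism $h$ has underlying map $\tilde h$ and pullback $h^*$. The manifold $M$ is Hausdorff and second countable. We write $\cO=\cO_\cM$.

The elements of $\g$ are right-invariant vector fields, and $\Ad(g)$ is the push-forward by the left translation $l_g$. An action or local action $a$ of $\cG$ induces the infinitesimal action $\lambda_a(X)=(X(e)\otimes\id)\circ a^*$. By the action axioms,
\begin{equation}\label{eq:ode}
(X\otimes\id)\circ a^*=a^*\circ\lambda_a(X)\qquad(X\in\g).
\end{equation}
The restriction of $a$ to the slice over $g\in G$ is denoted by $a_g$.

\begin{defi}
A \emph{globalization} of $\lambda$ is a possibly non-Hausdorff supermanifold $\cM'$, containing $\cM$ as an open subsupermanifold, with an action of $\cG$ which induces $\lambda$ on $\cM$ and satisfies $G\cdot M=M'$. Isomorphisms of globalizations are required to be equivariant and to restrict to the identity on $\cM$.
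\end{defi}

We use two published results. First, every infinitesimal action is induced by a local action of $\cG$ \cite[Theorem 1]{Bergner}. Second, an even vector field has a unique flow, which is defined wherever the flow of the underlying vector field is \cite{MS,GW}. For $X\in\g_0$ let $\varphi^X_t$ be the flow of $\lambda(X)$, with real time $t$ also when $\K=\C$, and put $\varphi^X=\varphi^X_1$.

We identify $\cJ^j/\cJ^{j+1}$ with $\Lambda^jE$, where $E=\cJ/\cJ^2$. Let $\cT^j$ be the sheaf of vector fields $Z$ with $Z(\cO)\subseteq\cJ^j$. Then $\cT^j/\cT^{j+1}=\Lambda^jE\otimes T$, where $T=\cT^0/\cT^1$ is a vector bundle on $M$. We have $[\cT^i,\cT^j]\subseteq\cT^{i+j-1}$, and even vector fields preserve every $\cJ^j$ and $\cT^j$. For $Q\in\g_1$, the vector field $\lambda(Q)$ induces on $\Lambda E$ the contraction $\iota_Q$ with the section $p\mapsto\lambda(Q)(p)$ of $E^*$. If $Z\in\cT^j$ has class $\bar Z$ and $j\ge1$, then $[\lambda(Q),Z]f\equiv\lambda(Q)Zf$ modulo $\cJ^j$. Hence
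\begin{equation}\label{eq:symbol}
\text{the class of $[\lambda(Q),Z]$ in $\cT^{j-1}/\cT^j$ is $\iota_Q\bar Z$.}
\end{equation}

In coordinates $(x,\theta)$, the monomials $(x-x(p))^\alpha\theta^I$ with $|\alpha|+|I|\le k$ form a frame of $P^k$. In particular $P^0=M\times\K$ and $P^1=(M\times\K)\oplus T^*M\oplus E$. An isomorphism $h$ between open subsupermanifolds of $\cM$ induces a bundle map on $P^k$, given by $(h^*)^{-1}$. A function lies in $\m_p^{k+1}$ for all $p$ if and only if it lies in $\cJ^{k+1}$. Therefore
\begin{equation}\label{eq:jets}
\text{$h$ acts trivially on $P^k$}\iff\text{$\tilde h=\id$ and $h^*\equiv\id$ modulo $\cJ^{k+1}$.}
\end{equation}
A local action inducing $\lambda$ lifts in this way to a local action of $G$ on $P^k$. Its infinitesimal action is $\lambda^k$, and the flow of $\lambda^k(X)$ is the bundle map induced by $\varphi^X_t$.

\section{Symmetries of infinitesimal actions}

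\begin{defi}
Let $g\in G$. A \emph{symmetry of type $g$} is an isomorphism $h$ between open subsupermanifolds of $\cM$ such that
\begin{equation}\label{eq:sym}
\lambda(Y)\circ h^*=h^*\circ\lambda(\Ad(g)Y)\qquad(Y\in\g).
\end{equation}
A \emph{symmetry of order $k\ge1$} and type $g$ is an isomorphism between open subspaces of the ringed superspace $(M,\cO/\cJ^{k+1})$ which satisfies \eqref{eq:sym} as an identity of maps $\cO/\cJ^{k+1}\to\cO/\cJ^{k+1}$ for even $Y$, and of maps $\cO/\cJ^{k+1}\to\cO/\cJ^{k}$ for odd $Y$.
\end{defi}

Types multiply under composition. The map $\varphi^X$ is a symmetry of type $\exp X$. Indeed, $\Ad(\exp tX)=e^{-t\,\mathrm{ad}X}$, so that $(\varphi_t^X)^*\circ\lambda(\Ad(\exp tX)Y)\circ(\varphi^X_{-t})^*$ has derivative zero.

\subsection{Contractions}

Let $p\in M$ and $r=n-c(p)$. Choose $Q_1,\dots,Q_r\in\g_1$ such that the $\lambda(Q_a)(p)$ are linearly independent, and write $\iota_a=\iota_{Q_a}$. On a small connected coordinate neighbourhood $V$ of $p$ there are sections $\varepsilon_1,\dots,\varepsilon_r$ of $E$ with $\iota_a\varepsilon_b=\delta_{ab}$. We call such a neighbourhood \emph{adapted}, and put $N=\sum_a\varepsilon_a\iota_a$.

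\begin{lemma}\label{lem:koszul}
Let $j>c(p)$. Then $N$ is invertible on $\Lambda^jE|_V$, and the following hold over $V$.
\begin{enumerate}[(i)]
\item Every section $s$ of $\Lambda^jE$ satisfies $s=N^{-1}\sum_a\varepsilon_a\iota_as$. In particular, $s=0$ if all $\iota_as$ vanish.
\item If sections $\omega_1,\dots,\omega_r$ of $\Lambda^{j-1}E$ satisfy $\iota_a\omega_b+\iota_b\omega_a=0$ for all $a,b$, then $s=N^{-1}\sum_b\varepsilon_b\omega_b$ satisfies $\iota_as=\omega_a$.
\end{enumerate}
The same statements hold with coefficients in a vector bundle.
\end{lemma}

\begin{proof}
Write $E=E'\oplus E''$, where $E'$ is spanned by the $\varepsilon_a$ and $E''$, of rank $c(p)$, is the common kernel of the $\iota_a$. On $\Lambda^iE'\otimes\Lambda^{j-i}E''$ the operator $N$ is multiplication by $i$, and this summand vanishes unless $i\ge j-c(p)>0$. This proves invertibility and (i). For (ii), we have $\iota_aN=(N+1)\iota_a$, and therefore
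$$(N+1)\iota_as=\iota_a\sum_b\varepsilon_b\omega_b=\omega_a-\sum_b\varepsilon_b\iota_a\omega_b=(N+1)\omega_a.$$
The operator $N+1$ is invertible on all of $\Lambda E$.
\end{proof}

\subsection{Uniqueness and existence of symmetries}

\begin{prop}\label{prop:rigid}
Let $V\subseteq M$ be open and $c(p)\le k$ on $V$. Two symmetries of the same type, defined on $V$, coincide if they induce the same map on $P^k$. In particular, they coincide if they agree modulo $\cJ^{k+1}$.
\end{prop}

\begin{proof}
It suffices to consider a symmetry $h$ of type $e$ which acts trivially on $P^k$. By \eqref{eq:jets}, the operator $\Delta=h^*-\id$ maps $\cO$ into $\cJ^{k+1}$. Suppose that $\Delta(\cO)\subseteq\cJ^j$ for some $j>k$. For $Q\in\g_1$ we have $\lambda(Q)\Delta f=\Delta\lambda(Q)f\in\cJ^j$. Thus the class of $\Delta f$ in $\Lambda^jE$ is annihilated by every $\iota_Q$, and vanishes by Lemma~\ref{lem:koszul}(i). Hence $\Delta(\cO)\subseteq\cJ^{j+1}$. Since $\cJ^{n+1}=0$, induction gives $\Delta=0$.
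\end{proof}

\begin{prop}\label{prop:lift}
Let $h$ be a symmetry of order $k$ and type $g$, and suppose that $c(p)<k$ on its domain. Then $h$ is induced by a unique symmetry of type $g$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:rigid} lifts are unique, so we may work on a small adapted neighbourhood of a point $p$. As for supermanifolds, $h$ is determined by the pullbacks of a system of coordinates. Lifting these pullbacks to $\cO$ gives a morphism $H$ which induces $h$. Since $k\ge1$, it is an isomorphism near $p$. Put
$$\lambda'(Y)=H^*\circ\lambda(\Ad(g)Y)\circ(H^*)^{-1},\qquad\delta=\lambda'-\lambda.$$
The hypothesis on $h$ says that, for $j=k$,
\begin{equation}\tag{$*_j$}
\delta(\g_0)\subseteq\cT^{j+1},\qquad\delta(\g_1)\subseteq\cT^j.
\end{equation}
Assume $(*_j)$ for some $j\ge k$. We shall change $H$, without changing it modulo $\cJ^{j+1}$, so that $(*_{j+1})$ holds. This suffices, since $(*_{n+1})$ means $\delta=0$. Both $\lambda$ and $\lambda'$ are homomorphisms, so
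\begin{equation}\label{eq:mc}
\delta([X,Y])=[\lambda(X),\delta(Y)]+[\delta(X),\lambda(Y)]+[\delta(X),\delta(Y)].
\end{equation}

For $Q\in\g_1$ let $\omega_Q$ be the class of $\delta(Q)$ in $\Lambda^jE\otimes T$. Apply \eqref{eq:mc} to $Q,Q'\in\g_1$. The left-hand side lies in $\cT^{j+1}$, and the last term lies in $\cT^{2j-1}\subseteq\cT^j$. By \eqref{eq:symbol},
$$\iota_Q\omega_{Q'}+\iota_{Q'}\omega_Q=0.$$
Lemma~\ref{lem:koszul}(ii) gives an even section $z$ of $\Lambda^{j+1}E\otimes T$ with $\iota_az=\omega_{Q_a}$ for all $a$. For arbitrary $Q\in\g_1$ we obtain
$$\iota_a(\omega_Q-\iota_Qz)=-\iota_Q\omega_{Q_a}+\iota_Q\iota_az=0.$$
Since $j>c(p)$, Lemma~\ref{lem:koszul}(i) shows that $\omega_Q=\iota_Qz$ for every $Q$.

Lift $z$ to an even vector field $Z\in\cT^{j+1}$. It is nilpotent, and $\exp Z$ is an automorphism of $\cO$ which is the identity modulo $\cJ^{j+1}$. Replace $H^*$ by $\exp Z\circ H^*$. This replaces $\lambda'(Y)$ by
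$$\lambda'(Y)+[Z,\lambda'(Y)]+\tfrac12[Z,[Z,\lambda'(Y)]]+\cdots.$$
For even $Y$ all new terms lie in $\cT^{j+1}$. For $Y=Q$ odd, the first new term has class $-\iota_Qz=-\omega_Q$, and the others lie in $\cT^{2j}\subseteq\cT^{j+1}$. After the replacement we therefore have $\delta(\g)\subseteq\cT^{j+1}$.

Now apply \eqref{eq:mc} to $Q\in\g_1$ and $X\in\g_0$. It gives $[\lambda(Q),\delta(X)]\in\cT^{j+1}$, because all other terms lie in $\cT^{j+1}$. By \eqref{eq:symbol} and Lemma~\ref{lem:koszul}(i), the class of $\delta(X)$ in $\Lambda^{j+1}E\otimes T$ vanishes. This proves $(*_{j+1})$.
\end{proof}

In the holomorphic case, symmetries can be continued along with their jets.

\begin{prop}\label{prop:continue}
Let $\K=\C$ and $c(p)\le k$ on $M$. Let $V$ be an adapted neighbourhood, let $f$ be a biholomorphism of $V$ onto an open subset of a coordinate neighbourhood, and let $L:P^k|_V\to P^k|_{f(V)}$ be a holomorphic bundle isomorphism over $f$. If $L$ is induced by a symmetry $h$ of type $g$ over some non-empty open set $V_0\subseteq V$, then it is induced by a symmetry of type $g$ over $V$.
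\end{prop}

\begin{proof}
Let $(x,\theta)$ be coordinates on $V$, and let $\xi_b$ be the even and odd coordinates on $f(V)$. We show by induction on $j\ge k+1$ that there is a morphism $H$ over $f$, defined on $V$, with $H^*\equiv h^*$ modulo $\cJ^j$ on $V_0$.

Let $|I|\le k$. The coefficient of $\theta^I$ in $h^*\xi_b$, evaluated at $q\in V_0$, is the coefficient of $\theta^I$ in the image under $L_q^{-1}$ of the jet of $\xi_b$ at $f(q)$. The latter is holomorphic on $V$. These coefficients define $H$ for $j=k+1$.

Given $H$ for some $j$, the function $s_b=h^*\xi_b-H^*\xi_b$ lies in $\cJ^j$ on $V_0$. By \eqref{eq:sym},
$$\lambda(Q_a)s_b\equiv H^*\big(\lambda(\Ad(g)Q_a)\xi_b\big)-\lambda(Q_a)H^*\xi_b\pmod{\cJ^j}.$$
The right-hand side is holomorphic on $V$. It lies in $\cJ^{j-1}$ on $V_0$, and hence on $V$. By the formula in Lemma~\ref{lem:koszul}(i), the class of $s_b$ in $\Lambda^jE$ extends holomorphically to $V$. Adding a lift of this extension to $H^*\xi_b$ completes the induction step.

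For $j>n$ the morphism $H$ extends $h$. By the identity theorem it satisfies \eqref{eq:sym}, and $H^*$ induces $L^{-1}$ on $k$-jets. If $k\ge1$, this shows that the differential of $H$ is invertible. If $k=0$, its even part is $df$, and its odd part is surjective by \eqref{eq:sym}, because $\lambda(\g_1)$ spans every odd tangent space. In both cases $H$ is an isomorphism.
\end{proof}

\section{Gluing of globalizations}

\begin{defi}
A \emph{gluing system} for $\lambda$ is a family $(h_g)_{g\in G}$, where $h_g$ is a symmetry of type $g$ with a possibly empty domain $D_g\subseteq M$, such that
\begin{enumerate}[(a)]
\item $h_{g^{-1}}=h_g^{-1}$, and $h_{g'g}$ extends $h_{g'}\circ h_g$ for all $g,g'\in G$;
\item $h_{\exp X}$ extends $\varphi^X$ for all $X\in\g_0$; in particular $h_e=\id_\cM$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:glue}
Assigning to a globalization $(\cM',a)$ the restrictions $h_g$ of $a_g$ to $D_g=M\cap g^{-1}\cdot M$ gives a bijection between isomorphism classes of globalizations and gluing systems. The manifold $M'$ is Hausdorff if and only if every $\tilde h_g$ has closed graph in $M\times M$.
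\end{prop}

\begin{proof}
The restrictions of the $a_g$ are symmetries of type $g$ and satisfy (a). They satisfy (b) because $a_{\exp(-tX)}\circ\varphi^X_t$ has derivative zero with respect to $t$.

Conversely, let $(h_g)$ be a gluing system. Take a copy $\cM_g$ of $\cM$ for each $g\in G$, and glue $D_u\subseteq M_{gu}$ to $\cM_g$ by $h_u$. Condition (a) is the cocycle condition. We obtain a supermanifold $\cM'$ in which every copy is open, and we identify $\cM$ with $\cM_e$. By (b), the copies indexed by a countable dense subset of $G$ already cover $\cM'$. The diagonal of $M'$ meets $M_{gu}\times M_g$ in the graph of $\tilde h_u$, which gives the Hausdorff criterion.

Let $a_g$ map each $\cM_{g'}$ identically onto $\cM_{gg'}$. This is an action of the abstract group $G$, and $a_g$ extends $h_g$. Define $\lambda'(Y)$ to be $\lambda(\Ad(g^{-1})Y)$ on $\cM_g$. By \eqref{eq:sym} this is a well-defined infinitesimal action on $\cM'$, for which $a_g$ is a symmetry of type $g$. By (b), $a_{\exp X}$ extends the time-one flow of $\lambda'(X)$ on every copy.

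To obtain an action of $\cG$ we use the following observation. Let $\mathcal U\subseteq\cG$ be open. A morphism $b:\mathcal U\times\mathcal N\to\cM'$ with $(X\otimes\id)\circ b^*=b^*\circ\lambda'(X)$ for all $X\in\g$ is determined by its restrictions $b_u$ to the slices $\{u\}\times\mathcal N$, $u\in U$. Indeed, these determine the restrictions to all slices of all iterated derivatives of $b^*f$ along $\g$, and hence $b^*f$.

Given $(g,x)\in G\times M'$, let $\psi$ be a local action inducing $\lambda'$ on a copy which contains $\tilde a_g(x)$. Near $(g,x)$ consider $\psi\circ(r\times a_g)$, where $r$ is right translation by $g^{-1}$. This morphism satisfies the above differential equation by \eqref{eq:ode}, and its restriction to the slice over $u$ is $a_{ug^{-1}}\circ a_g=a_u$. By the observation, these morphisms glue to a morphism $a:\cG\times\cM'\to\cM'$.

The morphisms $a\circ(l_g\times\id)$ and $a_g\circ a$ satisfy the differential equation for $\lambda'\circ\Ad(g)$ and agree on slices, so they are equal. Let $\mu$ be the multiplication of $\cG$. Then $a\circ(\mu\times\id)$ and $a\circ(\id\times a)$ satisfy the differential equation for $\lambda'$ in the first variable, and we have just seen that they agree on slices. Hence $a$ is an action, and $(\cM',a)$ is a globalization with the given gluing system.

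Finally, any globalization is covered by the translates of $\cM$. It is therefore isomorphic, compatibly with the $a_g$ and $\lambda'$, to the space glued from its gluing system. By the observation, this isomorphism is $\cG$-equivariant.
\end{proof}

For a \emph{word} $w=(X_1,\dots,X_l)$ in $\g_0$ put
$$g_w=\exp X_l\cdots\exp X_1,\qquad h_w=\varphi^{X_l}\circ\dots\circ\varphi^{X_1}.$$
Then $h_w$ is a symmetry of type $g_w$, whose domain we denote by $D_w$. The word is called \emph{closed} if $g_w=e$.

\begin{cor}\label{cor:words}
The infinitesimal action $\lambda$ is globalizable if and only if $h_w$ is the identity on $D_w$ for every closed word $w$.
\end{cor}

\begin{proof}
In a gluing system $h_{g_w}$ extends $h_w$, so the condition is necessary. Suppose that it holds. If $g_w=g_{w'}$, then $h_w\circ h_{w'}^{-1}$ belongs to a closed word, and so $h_w=h_{w'}$ on $D_w\cap D_{w'}$. Thus the $h_w$ with $g_w=g$ glue to a morphism $h_g$. Reversal and concatenation of words show that $(h_g)$ is a gluing system.
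\end{proof}

The results of this section apply in particular to the ordinary infinitesimal actions $\tilde\lambda$ and $\lambda^k$. Thus $\lambda^k$ is globalizable if and only if $h_w$ acts trivially on $P^k$ for every closed word $w$.

\section{Existence of globalizations}

\subsection{Monodromy}

The vector fields $X+\lambda^k(X)$, $X\in\g_0$, span an involutive distribution on $G\times P^k$ and are linear on the fibres. They define a flat connection on the pullback of $P^k$ to the leaf $\Sigma_p$. By definition, $\mu^k_p$ is its monodromy at $(e,p)$.

A word $w$ with $p\in D_w$ defines a path in $\Sigma_p$ from $(e,p)$ to $(g_w,\tilde h_w(p))$, made up of integral curves of the fields $X_i+\tilde\lambda(X_i)$. Parallel transport along this path is the map induced by $h_w$. The fields $X+\tilde\lambda(X)$ trivialize the tangent bundle of $\Sigma_p$, so every loop at $(e,p)$ is homotopic, after subdivision, to such a path. If $\tilde\lambda$ is globalizable, then every closed word defines a loop. In that case
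\begin{equation}\label{eq:mono}
\mu_p^k(\Gamma_p)=\{\text{maps induced on $P^k_p$ by $h_w$}\mid w\text{ closed},\ p\in D_w\}.
\end{equation}

\begin{lemma}\label{lem:unip}
Let $\tilde\lambda$ be globalizable and $\kappa=\kappa(\Gamma_p,c(p))$. If $\mu_p^{\kappa}$ is trivial, then so is $\mu_p^{c(p)}$.
\end{lemma}

\begin{proof}
If $\kappa=c(p)$ there is nothing to prove. Otherwise $c(p)\ge1$, $\kappa\le1$ and $\Hom(\Gamma_p,\R)=0$; for $\kappa=0$ the last equality holds because $\R$ embeds in $\mathrm{GL}_{c(p)}(\K)$.

We claim that $\Gamma_p$ acts on $\m_p/\m_p^2$ by unitriangular matrices in a suitable basis. If $\kappa=1$, it acts trivially by hypothesis. Let $\kappa=0$ and consider the dual action on the tangent space, using \eqref{eq:mono}. It is trivial on the even part, because $\tilde h_w=\id$ for closed $w$. It fixes the vectors $\lambda(Q)(p)$, because $h_w$ has type $e$. The quotient of the odd part by these vectors has dimension $c(p)$, so the action on it is trivial by the definition of $\kappa$. This proves the claim.

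Each $\m_p^j/\m_p^{j+1}$ is a quotient of a tensor power of $\m_p/\m_p^2$. Hence the image of $\mu_p^{c(p)}$ is unitriangular as well. If it were non-trivial, then an entry of the first superdiagonal which does not vanish identically would give a non-zero homomorphism $\Gamma_p\to\K$. This contradicts $\Hom(\Gamma_p,\R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The implication (i)$\Rightarrow$(ii) follows from Corollary~\ref{cor:words}.

If (ii) holds, then $h_w$ acts trivially on $P^c$ for every closed word $w$. Hence $\tilde\lambda$ is globalizable, and $\mu^k_p$ is trivial for all $p$ and all $k\le c$. Since $\kappa(\Gamma_p,c(p))\le c(p)\le c$ on a dense set, (iii) follows.

Assume (iii). By Lemma~\ref{lem:unip} there is a dense set $S$ of points $p$ for which $\mu_p^{c(p)}$ is trivial. Let $w$ be a closed word, so that $\tilde h_w=\id$. The function $c(p)$ is upper semicontinuous and takes finitely many values. It is therefore locally constant on an open dense set. Let $V\subseteq D_w$ be an open set on which it has a constant value $k$. By \eqref{eq:mono}, $h_w$ acts trivially on $P^k_p$ for $p\in S\cap V$, and by continuity for all $p\in V$. Proposition~\ref{prop:rigid} gives $h_w=\id$ on $V$. The union of these sets $V$ is dense in $D_w$, so $h_w=\id$ on $D_w$ by continuity of its coefficients. By Corollary~\ref{cor:words}, $\lambda$ is globalizable.
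\end{proof}

\subsection{Optimality of the order}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\Gamma=\pi_1(U)$, and let $\widehat{\mathcal U}$ be the universal covering of the open subsupermanifold $\mathcal U\subseteq\cG$, with deck transformations $d_\gamma$. The right-invariant vector fields lift to an infinitesimal action on $\widehat{\mathcal U}\times\K^{0|c}$, whose odd corank is $c$ everywhere. We construct a homomorphism $\sigma$ from $\Gamma$ to the automorphism group of this supermanifold with the following properties: it is non-trivial; each $\sigma(\gamma)$ commutes with $\g$ and with the deck transformations; and each $\sigma(\gamma)$ is the identity modulo $\cJ^\kappa$.

If $\kappa=1$, let $\sigma$ be a non-trivial linear representation on $\K^{0|c}$. If $\kappa\ge2$, then $\kappa=c$ and there is a non-zero homomorphism $\chi:\Gamma\to\R$. In particular $\dim G>0$. Let $\theta_1,\dots,\theta_c$ be the coordinates of $\K^{0|c}$, let $\Theta=\theta_1\cdots\theta_c$, and let $Y$ be the lift of a non-zero even left-invariant vector field on $\cG$. Put
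$$Z=\begin{cases}\Theta\,Y&\text{if $c$ is even,}\\ \Theta\,\partial_{\theta_1}&\text{if $c$ is odd.}\end{cases}$$
This is a non-zero even vector field in $\cT^c$ with $Z^2=0$. It commutes with $\g$ and with the $d_\gamma$. Thus $\sigma(\gamma)^*=\id+\chi(\gamma)Z$ has the required properties.

Let $\cM$ be the quotient of $\widehat{\mathcal U}\times\K^{0|c}$ by the action $\gamma\mapsto d_\gamma\circ\sigma(\gamma)$, with the induced infinitesimal action $\lambda$. Its underlying manifold is $U$, and $\Sigma_p=\{(g,gp)\mid gp\in U\}\cong U$. Since $\sigma$ acts trivially on jets of order $\kappa-1$, the bundle $P^{\kappa-1}$ is equivariantly isomorphic to the restriction to $U$ of the corresponding jet bundle of $\cG\times\K^{0|c}$. The latter is a Hausdorff globalization of $\lambda^{\kappa-1}$.

Choose $\gamma$ with $\sigma(\gamma)\ne\id$, a point $p\in U$, and a closed word $w$ whose loop in $\Sigma_p\cong U$ represents $\gamma$. Near a point above $p$, the composition of the lifted flows covers $l_{g_w}=\id$ on $\cG$ and is trivial on $\K^{0|c}$. So it equals $d_\gamma$. In the quotient, $h_w$ is therefore given near $p$ by $\sigma(\gamma)^{-1}$, whose germ is not the identity. By Corollary~\ref{cor:words}, $\lambda$ is not globalizable.
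\end{proof}

If $\dim_\R G\ge2$, one may take for $U$ a ball with a linear subspace of real codimension two removed. Then $\kappa=c$. For every such $\cG$ and every $c\ge1$, the order in Theorem~\ref{T1}(ii) is therefore optimal. The same examples show that the order in Theorem~\ref{T4} is optimal.

\section{Classification and Hausdorff globalizations}

\subsection{Globalizations of finite order}

\begin{defi}\label{def:orderk}
A \emph{globalization of order $k\ge1$} consists of a globalization $M'$ of $\tilde\lambda$, a sheaf of superalgebras $\mathcal A$ on $M'$ with $\mathcal A|_M=\cO/\cJ^{k+1}$, and a lift of the action of the abstract group $G$ to $\mathcal A$. Each $g\in G$ is required to restrict on $M\cap g^{-1}\cdot M$ to a symmetry of order $k$ and type $g$, and each $\exp X$ to extend the map induced by $\varphi^X$. The \emph{truncation} of a globalization $\cM'$ is given by $\mathcal A=\cO_{\cM'}/\cJ^{k+1}$.
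\end{defi}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $(M',\mathcal A)$ be a globalization of order $d+1$. By Proposition~\ref{prop:lift}, the restriction of $g$ to $M\cap g^{-1}\cdot M$ lifts to a unique symmetry $h_g$ of type $g$. Conditions (a) and (b) hold modulo $\cJ^{d+2}$. They compare symmetries of the same type, so they hold exactly by Proposition~\ref{prop:rigid}. The globalization given by Proposition~\ref{prop:glue} has truncation $(M',\mathcal A)$, since both are glued from the translates of $(M,\cO/\cJ^{d+2})$ by the same maps. Any globalization with this truncation has the gluing system $(h_g)$, by uniqueness of the lifts, and is therefore isomorphic to the one constructed.
\end{proof}

\subsection{Hausdorff globalizations}

\begin{proof}[Proof of Theorem~\ref{T4}]
If $\cM'$ is a Hausdorff globalization of $\lambda$, then its bundle of $d$-jets is a Hausdorff globalization of $\lambda^d$.

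Conversely, let $(\ell_g)$ be the gluing system of a Hausdorff globalization of $\lambda^d$, and write $0_p$ for the zero vector of $P^d_p$. Let $D_g$ be the set of points $p\in M$ such that $\ell_g$ is defined at $0_p$ and agrees near $0_p$ with the bundle map induced by a symmetry of type $g$. By Proposition~\ref{prop:rigid}, the germ of this symmetry at $p$ is unique. So $D_g$ is open and the germs define a morphism $h_g$ on $D_g$. Uniqueness also shows that $(h_g)$ inherits (a) and (b) from $(\ell_g)$. By Proposition~\ref{prop:glue} it remains to prove that $\tilde h_g$ has closed graph.

Let $(p,q)$ lie in the closure of this graph. Then $(0_p,0_q)$ lies in the closure of the graph of $\ell_g$, and so $\ell_g(0_p)=0_q$. Choose an adapted neighbourhood $V$ of $p$, a trivialization of $P^d$ over $V$, and a ball $B$ around zero in the fibre, such that $\ell_g$ is defined on $V\times B$ and takes its values over a coordinate neighbourhood of $q$. Since $V$ meets $D_g$, the map $\ell_g$ preserves fibres and is linear on them on a non-empty open subset of $V\times B$. By the identity theorem,
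$$\ell_g(x,v)=(f(x),L_xv)\qquad\text{on }V\times B.$$
As $\ell_g$ is a biholomorphism onto its image, so is $f$, and every $L_x$ is invertible. Proposition~\ref{prop:continue} shows that $L$ is induced by a symmetry of type $g$ on $V$. Hence $p\in D_g$ and $\tilde h_g(p)=q$.
\end{proof}

\subsection{Examples}

The supergroups in the following examples are abelian, with $\g_0=\K X$ and $\lambda(X)=\partial_t$. We denote by $U_1$ and $U_2=U_1+s$ two disjoint open balls in $\K$, and by $\Theta$ the product of all odd coordinates.

\begin{ex}[Order $d$ does not suffice in Theorem~\ref{T3}]
Let $d\ge1$, $\cG=\K^{1|1}$ and $\cM=(U_1\cup U_2)\times\K^{1|d}$, with coordinates $(t,x,\theta)$. Let the odd generator $Q$ act by zero over $U_1$. Over $U_2$ let it act by $\Theta\,\partial_x$ if $d$ is odd, and by $\Theta\,\partial_{\theta_1}$ if $d$ is even. Then $\lambda(Q)^2=0$, $c(p)=d$ and $\lambda(Q)\in\cT^d$. So $\K^{2|d}$, with the translations in $t$, is a globalization of order $d$. It is not a truncation, since no symmetry carries the part over $U_1$ to the part over $U_2$. For $d=0$, Example~\ref{ex:real} below gives a globalization of $\tilde\lambda$ which underlies no globalization of $\lambda$.
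\end{ex}

\begin{ex}[The generic corank does not suffice in Theorems~\ref{T3} and~\ref{T4}]
Let $n\ge2$ be even and $\cG=\C^{1|n}$. In $\C^{3|n}$, with coordinates $(t,x,y,\theta)$, consider the open subsets
$$A=\{t\in U_1\text{ or }|y|>1\},\qquad A'=\{t\in U_2\}.$$
Let the odd generators act by $y\,\partial_{\theta_i}$ on $A$, and by $y\,\partial_{\theta_i}+(\partial_{\theta_i}\Theta)\,\partial_x$ on $A'$. For $y\ne0$, the automorphism $x\mapsto x+\Theta/y$ carries the first family to the second. Glue $A$ to $A'$ along $A\cap A'$ by this automorphism. The resulting infinitesimal action $\lambda$ has generic odd corank $0$, and it is globalizable by Theorem~\ref{T1}. The gluing is trivial modulo $\cJ^n$, and the two families agree modulo $\cT^{n-1}$. So $\C^{3|n}$ yields both a Hausdorff globalization of order $n-1$ and a Hausdorff globalization of $\lambda^{n-1}$.

However, $\lambda$ has no Hausdorff globalization. In such a globalization, consider the points of $U_1\times\C^2$ near which $\tilde h_s$ is defined and equals the translation by $s$. They form an open set containing the points with $|y|>1$. This set is also closed, by the closedness of the graph and the identity theorem. Thus $h_s$ maps $U_1\times\C^2$ to $A'$. For $|y|>1$ it pulls the coordinate $x$ of $A'$ back to $x+\Theta/y$, which does not extend to $y=0$.
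\end{ex}

\begin{ex}[Theorem~\ref{T4} fails over $\R$]\label{ex:real}
Let $\cG=\R^{1|2}$, $M=\R^2\setminus(\{0\}\times[0,\infty))$ and $\cM=M\times\R^{0|1}$, with coordinates $(t,y,\theta)$. Put $f=e^{-1/y}$ for $t,y>0$ and $f=0$ elsewhere on $M$. Let $\lambda(Q_1)=\partial_\theta$ and $\lambda(Q_2)=f\,\partial_\theta$. Then $c(p)=0$ everywhere, and $\R^2$ is a Hausdorff globalization of $\tilde\lambda$. In any globalization of $\lambda$ we have $\tilde h_2(-1,y)=(1,y)$ for $y<0$. If it were Hausdorff, then $h_2$ would map a neighbourhood of $(-1,0)$ onto a neighbourhood of $(1,0)$. This is impossible, because $\lambda(Q_2)$ vanishes near the first point but not near the second.
\end{ex}

\section{Criteria of order zero and one}

We conclude with the proofs of the two corollaries. Note first that $\lambda$ is global if it is globalizable and $\tilde\lambda$ is global. Indeed, every $\varphi^X$ is then defined on all of $M$, so that $M$ is $G$-invariant in any globalization.

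\begin{proof}[Proof of Corollary~\ref{C1}]
The first statement follows from Theorem~\ref{T1} with $c=0$ and the preceding observation. The last one follows from Theorem~\ref{T4} with $d=0$, since $P^0=M\times\C$.

For the classification, let $c(p)=0$ everywhere. We have $\cO/\cJ^2=\cO_M\oplus E$, and $Q\mapsto\iota_Q$ identifies $\g_1/\mathfrak k_p$ with $E_p^*$. Let $f$ be a symmetry of $\tilde\lambda$ of type $g$. An isomorphism of $\cO/\cJ^2$ over $f$ is the same as a bundle isomorphism of $E^*$ over $f$. It satisfies \eqref{eq:sym} for odd $Y$ exactly when it is induced by $\Ad(g)$. Such an isomorphism exists if and only if $\Ad(g)\mathfrak k_p=\mathfrak k_{f(p)}$ for all $p$ in the domain of $f$. It then satisfies \eqref{eq:sym} for even $Y$ as well, because the action of $Y\in\g_0$ on a section $s$ of $E$ is determined by
$$\iota_Q(\lambda(Y)s)=\tilde\lambda(Y)(\iota_Qs)-\iota_{[Y,Q]}s.$$
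By Propositions~\ref{prop:lift} and~\ref{prop:rigid}, $f$ therefore lifts to a symmetry of $\lambda$ of type $g$ if and only if $\Ad(g)\mathfrak k_p=\mathfrak k_{f(p)}$, and the lift is unique. By uniqueness, the lifts of the members of a gluing system form a gluing system. The claim follows from Proposition~\ref{prop:glue}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The conditions are clearly necessary. Suppose that the infinitesimal action on $E$ is globalizable. By Corollary~\ref{cor:words}, every closed word acts trivially on $M$ and on $E$, and hence on $P^1=(M\times\K)\oplus T^*M\oplus E$. If $H^1(\Sigma_p,\R)=\Hom(\Gamma_p,\R)=0$, then $\kappa(\Gamma_p,c(p))\le1$. So condition (iii) of Theorem~\ref{T1} holds.

If the infinitesimal action on $E$ is global, then so is $\tilde\lambda$, and $\Sigma_p\cong G$ for all $p$. If $\pi_1(G)$ is finite, the first part shows that $\lambda$ is globalizable, and it is therefore global.
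\end{proof}

The finiteness assumption in Corollary~\ref{C2} is necessary. If the finitely generated abelian group $\pi_1(G)$ is infinite, then $\kappa(\pi_1(G),c)=c$, and Theorem~\ref{T2} with $U=G$ and $c\ge2$ gives a counterexample.

\end{document}
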